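\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[The image of the forgetful map]
{The image of the forgetful map in integral $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

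\begin{abstract}
Let $G$ be a split connected reductive group acting on a smooth projective
variety $X$. The forgetful map $K_0(G,X)\to K_0(X)$ is surjective if
$\pi_1(G)$ is torsion-free, by a theorem of Merkurjev, and it is always
rationally surjective, by a theorem of Graham. We determine its cokernel
integrally, for every $G$ and in every degree of $K$-theory. We also prove
that Panin's decomposition of the $K$-motive of a flag variety by Tits
algebras holds stably for every $X$. If $X$ is cellular or has a full
exceptional collection, no stabilization is needed, and over $\C$ the
multiplicities are given by Euler characteristics of fixed loci of
commuting pairs in $G$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a split connected reductive group acting on a smooth projective
variety $X$. We ask which classes in the $K$-theory of $X$ come from
$G$-equivariant classes. Merkurjev showed that every class in $K_0(X)$ does
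when $\pi_1(G)$ is torsion-free \cite{Mer:97}. Graham showed that for
arbitrary $G$, some nonzero multiple of every class does \cite{Gra:08}.
This leaves open what the image is when $\pi_1(G)$ has torsion.

For example, let $\PGL(2)$ act on $\Pro^1$. The basis $[\Oh]$, $[\Oh(1)]$ of
$K_0(\Pro^1)$ consists of $\SL(2)$-equivariant classes, and the center of
$\SL(2)$ acts on them by its two characters. To cancel the action of the
center on $\Oh(1)$ we must tensor with a representation of even dimension,
and the image of the forgetful map is spanned by $[\Oh]$ and $2[\Oh(1)]$.
The same basis explains why the $K$-theory of a conic is the sum of the
$K$-theories of the ground field and of a quaternion algebra. Extending work
of Quillen \cite{Qui:73} and Swan \cite{Swa:85}, Panin \cite{Pan:94} found
such a decomposition for all flag varieties, using an explicit basis due to
Steinberg \cite{Ste:75}.

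We will show that homogeneity is not needed. Choose a central isogeny
$\tG\to G$ of split reductive groups such that the derived group of $\tG$ is
simply connected and contains the kernel $C$. (This amounts to choosing a
complement to the torsion subgroup of $\pi_1(G)$.) Let $T$ be a split
maximal torus of $\tG$, and let $\Gamma$ be the character group of $C$. The
ring $R=R(\tG)$ and the modules $K_i(\tG,X)$ are graded by $\Gamma$, with
degree $0$ parts $R(G)$ and $K_i(G,X)$. For $\chi\in\Gamma$, let $d_\chi$ be
the greatest common divisor of the dimensions of the representations of
degree $\chi$.

The ring $R$ is a polynomial ring, in the Weyl orbit sums $x_1,\dots,x_r$ of
fundamental weights, over the group ring of the characters of $\tG$. Let
$J\subset R$ be generated by the $x_j$ and by the elements $e^\mu-1$, for
$\mu$ a character of $\tG$. Then $R/J=\Z$, and $J$ is a homogeneous ideal,
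which the augmentation ideal $I$ need not be. For $\tG=\SL(n)$, it consists
of the virtual characters vanishing at a Coxeter element.

We work in the category of $K$-motives, whose morphisms are classes in $K_0$
of products (see Section \ref{s.prelim}). If $M$ is an ordinary $K$-motive,
then $M\sh{\chi}$ denotes $M$ with trivial action, placed in degree $\chi$.
We call $X$ \emph{$K$-split} if its ordinary $K$-motive is a direct sum of
copies of the point. This holds if $X$ has a paving by affine spaces or a
full exceptional collection; no compatibility with the action is required.
It also holds if $X^T$ is a finite set of rational points.

\begin{thm}\label{t.motive}
Let $G$ be a split connected reductive group acting on a smooth projective
variety $X$. There are ordinary $K$-motives $M_\chi$, for $\chi\in\Gamma$,
an integer $n\ge0$, and an isomorphism of equivariant $K$-motives
$$
X\oplus N\simeq\Bigl(\bigoplus_{\chi\in\Gamma}M_\chi\sh{\chi}\Bigr)\oplus N,
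\qquad N=\bigoplus_{\chi\in\Gamma}(X^T)^{\oplus n}\sh{\chi}.
$$
For all $i\ge 0$, the group $K_i(M_\chi)$ is the degree $\chi$ part of
$K_i(\tG,X)/JK_i(\tG,X)$. If $X$ is $K$-split, we can take $n=0$, and each
$M_\chi$ is a direct sum of copies of the point.
\end{thm}

The image of the forgetful map is described by the same motives, and here no
stabilization occurs.

\begin{thm}\label{t.coker}
In the situation of Theorem \ref{t.motive}, for every $i\ge0$ the cokernel
of the forgetful map $K_i(G,X)\to K_i(X)$ is isomorphic to
$$
\bigoplus_{\chi\in\Gamma}K_i(M_\chi)/d_\chi K_i(M_\chi).
$$
\end{thm}

A $G$-torsor $E$ over an extension of the ground field determines a twisted
form ${}_EX=(E\times X)/G$. It also determines Tits algebras
$A_\chi={}_E\End(V_\chi)$, where $V_\chi$ is any nonzero representation of
degree $\chi$. Write $e(Y)$ for the topological Euler characteristic of a
complex variety $Y$.

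\begin{cor}\label{c.split}
Suppose that $X$ is $K$-split, and let $m_\chi$ be the rank of $K_0(M_\chi)$.
\begin{enumerate}
\item $K_0(X)$ has a basis $\xi_{\chi,j}$, with $\chi\in\Gamma$ and
$1\le j\le m_\chi$, such that the elements $d_\chi\xi_{\chi,j}$ are a basis
of the image of $K_0(G,X)$.
\item For every $G$-torsor $E$ we have
$K_*({}_EX)\simeq\bigoplus_\chi K_*(A_\chi)^{m_\chi}$.
\item Let the ground field be $\C$. Each $z\in C$ is the commutator of two
elements $a_z,b_z\in\tG$ of finite order, and for any such choices,
$$
m_\chi=\frac{1}{|C|}\sum_{z\in C}\chi(z)\,e(X^{a_z}\cap X^{b_z}).
$$
In particular, $K_0(G,X)\to K_0(X)$ is surjective if and only if
$e(X^{a_z}\cap X^{b_z})=e(X)$ for all $z\in C$.
\end{enumerate}
\end{cor}

For a torus, Theorem \ref{t.motive} is a known consequence of the
Bia{\l}ynicki-Birula decomposition, and the passage from $\tG$ to $T$ then
exhibits $X$ as a direct summand of a motive of the form $N$. These steps
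are standard; versions of them appear in \cite{VV:03}, \cite{Kri:18} and
\cite{TV:20}, and in the symplectic setting in \cite{HL:07}. Related
formality results for a class of varieties built from projective bundles and
blowups are in \cite{Low:25}, and for flag varieties Panin's decomposition
has been lifted to derived categories \cite{AS:26}. The main work in Theorem
\ref{t.motive} is to go from a direct summand to a direct sum. This is a
Serre problem over the noncommutative ring $K_0(X^T\times X^T)$, which is not
known to have any regularity properties. We solve it stably by observing
that where the coordinate $x_j$ goes to infinity, $R$ can be replaced by the
representation ring of a Levi subgroup. An argument of Horrocks type then
allows an induction on the semisimple rank. The formula in Corollary
\ref{c.split}(3) is in the spirit of the $2$-characters of Ganter and
Kapranov \cite{GK:08}.

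Theorem \ref{t.motive} falls short of the best possible statement in one
respect: we do not know whether $N$ can always be omitted. Also, unlike the
theorems of Merkurjev and Graham, our results are limited to smooth
projective varieties.

\medskip

{\em Conventions:} The ground field $k$ is arbitrary, except in Corollary
\ref{c.split}(3) and the final example. Varieties need not be connected, and
central subgroups are subgroup schemes. Tensor products without a subscript
are over $\Z$. If $B$ is a graded ring, $K_0^{gr}(B)$ denotes the
Grothendieck group of finitely generated graded projective right
$B$-modules.

\section{Equivariant K-theory, correspondences, and fixed points}
\label{s.prelim}
In this section we set up the category of motives, which is a variant of
Panin's \cite{Pan:94}. We then compare a variety with its fixed locus, and
use the comparison to translate our problem into one about projective
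modules. Our reference for equivariant $K$-theory is \cite{Tho:87}.

The induction will involve Levi subgroups of $\tG$, so we work somewhat more
generally. Let $H$ be a split connected reductive group with simply
connected derived group. Let $T$ be a split maximal torus, with character
group $\Lambda$ and Weyl group $W$. Let $\Lambda_0=\Lambda^W$ be the
character group of $H$, and choose $\omega_1,\dots,\omega_r\in\Lambda$ dual
to the simple coroots. If $x_j=\sum_{\mu\in W\omega_j}e^\mu$, then
\begin{equation}\label{e.ring}
R(H)=\Z[\Lambda]^W=\Z[\Lambda_0][x_1,\dots,x_r].
\end{equation}
The ring $R(T)$ is a free $R(H)$-module \cite{Ste:75}, and for every smooth
$H$-variety $Y$ restriction induces an isomorphism
\begin{equation}\label{e.basechange}
K_i(H,Y)\otimes_{R(H)}R(T)\to K_i(T,Y)
\end{equation}
(see \cite[\S4]{Mer:97}). It follows that if $H$ acts trivially on $Y$, then
\begin{equation}\label{e.trivial}
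K_i(H,Y)=K_i(Y)\otimes R(H).
\end{equation}
Indeed, this is clear for $T$, and $R(T)$ is faithfully flat over $R(H)$.

Let $D$ be a central subgroup of $H$, not necessarily finite, with character
group $\Gamma$. If $D$ acts trivially on $Y$, then equivariant sheaves on
$Y$ decompose under $D$, so $K_i(H,Y)$ is a $\Gamma$-graded module over the
$\Gamma$-graded ring $R(H)$. The generators $x_j$ are homogeneous.

Consider the category whose objects are symbols $X\sh{\chi}$, where $X$ is a
smooth projective $H/D$-variety and $\chi\in\Gamma$, and in which
$$
\Hom(X\sh{\chi},Y\sh{\psi})=K_0(H,X\times Y)_{\chi-\psi},
$$
with the usual composition of correspondences. We obtain the category
$\M(H,D)$ of \emph{$K$-motives} by adjoining finite direct sums and images
of idempotents, and we write $X$ for $X\sh{0}$. The equivariant $K$-motives
of the introduction are the objects of $\M(\tG,C)$, and the ordinary ones
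are the objects of $\M(1,1)$. There are evident functors which restrict $H$
or $D$ to a subgroup, or give an ordinary motive the trivial action. For any
smooth $H/D$-variety $Y$, the rule sending $X\sh{\chi}$ to
$K_i(H,X\times Y)$, with degrees raised by $\chi$, extends to an additive
functor from $\M(H,D)$ to graded $R(H)$-modules.

The next proposition is an equivariant $K$-theoretic form of the motivic
decomposition in \cite{Bro:05}, and has a similar proof.

\begin{prop}\label{p.fixed}
Let $S$ be a central subtorus of $H$, and let $X$ be a smooth projective
$H/D$-variety. Then $X\simeq X^S$ in $\M(H,D)$.
\end{prop}

\begin{proof}
Choose a cocharacter $\lambda$ of $S$ with $X^\lambda=X^S$. By \cite{BB:73}
and \cite{Hes:81} (see also \cite{Bro:05}), $X^S$ is smooth, and there is a
filtration $\emptyset=X_0\subset\dots\subset X_m=X$ by closed subvarieties
with the following properties. The strata $U_j=X_j-X_{j-1}$ are the
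attracting schemes of the connected components $F_j$ of $X^S$. The limit map
$p_j:U_j\to F_j$ is affine, and the algebra ${\mathcal A}=p_{j*}\Oh_{U_j}$,
graded by $\lambda$, is locally a polynomial algebra on homogeneous
generators of positive degree. Since $H$ is connected and commutes with
$\lambda$, it preserves all of these data.

Let ${\mathcal A}^{(l)}$ be the subalgebra of ${\mathcal A}$ generated in
degrees at most $l$. Then $\Spec{\mathcal A}^{(l)}\to\Spec{\mathcal A}^{(l-1)}$
is an $H$-equivariant torsor under the pullback of the vector bundle dual to
${\mathcal A}_l/{\mathcal A}^{(l-1)}_l$. Thus $p_j$ is a composition of such
torsors. By homotopy invariance \cite[Theorem 4.1]{Tho:87},
$$
p_j^*:K_*(H,F_j\times Y)\to K_*(H,U_j\times Y)
$$
is an isomorphism for every smooth $H$-variety $Y$.

Let $Z_j\subset F_j\times X_j$ be the closure of the graph of $p_j$. Pulling
back to $Z_j\times Y$ and pushing forward gives a map from
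$K_*(H,F_j\times Y)$ to the $K$-theory of equivariant coherent sheaves on
$X_j\times Y$. Its composition with restriction to $U_j\times Y$ is $p_j^*$.
Hence this map splits the localization sequence of the closed subset
$X_{j-1}\times Y\subset X_j\times Y$. By induction on $j$, the degree $0$
correspondence $\sum_j[\Oh_{Z_j}]$ induces an isomorphism
$K_*(H,X^S\times Y)\to K_*(H,X\times Y)$ for all $Y$. Yoneda's lemma finishes
the proof.
\end{proof}

\begin{cor}\label{c.summand}
Every smooth projective $H/D$-variety $X$ is a direct summand in $\M(H,D)$
of a finite sum of motives $X^T\sh{\chi}$.
\end{cor}

\begin{proof}
By Proposition \ref{p.fixed} there are inverse isomorphisms $f:X\to X^T$ and
$g:X^T\to X$ in $\M(T,D)$. Using \eqref{e.basechange}, write
$f=\sum_af_a\otimes e^{\mu_a}$ and $g=\sum_bg_b\otimes e^{\nu_b}$, where
$f_a$ and $g_b$ are homogeneous $H$-equivariant correspondences and each
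term has total degree $0$. The Weyl character formula defines an
$R(H)$-linear map $\sigma:R(T)\to R(H)$ which preserves degrees and takes
$1$ to $1$. Applying $1\otimes\sigma$ to the equation $\mbox{id}_X=g\circ f$
gives
$$
\mbox{id}_X=\sum_a\Bigl(\sum_b\sigma(e^{\mu_a+\nu_b})g_b\Bigr)\circ f_a
$$
in $K_0(H,X\times X)$. The inner sum is homogeneous of degree opposite to
that of $f_a$, so this is a factorization of the required kind.
\end{proof}

Fix $X$, and put $F=X^T$ and $A=K_0(F\times F)$. We view $A$ as a ring under
composition, concentrated in degree $0$. By \eqref{e.trivial},
$K_0(H,F\times F)=A\otimes R(H)$. Therefore the functor
$Z\mapsto\bigoplus_\chi\Hom(F\sh{\chi},Z)$ is an equivalence from the direct
summands of finite sums of the motives $F\sh{\chi}$ to the finitely
generated graded projective $A\otimes R(H)$-modules. It takes $X$ to
$$
P_H(X)=K_0(H,F\times X).
$$
If $Q$ is a finitely generated graded projective $A$-module, then each
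$Q_\chi$ corresponds to an ordinary motive $M_\chi$, and $Q\otimes R(H)$
corresponds to $\bigoplus M_\chi\sh{\chi}$. Finally, for a Levi subgroup $L$
containing $T$, we have
\begin{equation}\label{e.module}
P_L(X)=P_H(X)\otimes_{R(H)}R(L),\qquad K_i(H,X)=P_H(X)\otimes_AK_i(F).
\end{equation}
In each case the natural map from right to left is an isomorphism for the
motives $F\sh{\chi}$ by \eqref{e.trivial}, and hence for $X$ by Corollary
\ref{c.summand}.

\section{Completions at infinity}
This section contains the two algebraic lemmas behind Theorem
\ref{t.motive}. The first is a graded form of a principle going back to
Horrocks \cite{Hor:64} and Murthy and Pedrini \cite{MP:73}; compare also
\cite{Ran:95}. We need it for an arbitrary ring of coefficients, so we give
the proof.

Let $B$ be a $\Gamma$-graded ring, and let $x$ be a central variable of
degree $\gamma\in\Gamma$. We write $B((x^{-1}))$ for the graded ring whose
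elements of degree $\chi$ are the series $\sum_{n\le n_0}b_nx^n$ with
$b_n\in B_{\chi-n\gamma}$. We use similar notation for modules.

\begin{lemma}\label{l.horrocks}
Let $P$ and $Q$ be finitely generated graded projective modules over $B[x]$
and $B$, respectively. Suppose that
$\hat P=P\otimes_{B[x]}B((x^{-1}))$ is isomorphic to $Q((x^{-1}))$. Then
$[P]$ lies in the image of $K_0^{gr}(B)\to K_0^{gr}(B[x])$.
\end{lemma}

\begin{proof}
Write $P$ as the image of an idempotent $\epsilon$ on $V[x]$, where $V$ is a
finitely generated graded free $B$-module. An isomorphism
$\phi:Q((x^{-1}))\to\hat P$ is a series $\sum_{n\le n_0}\phi_nx^n$ of
homogeneous maps $\phi_n:Q\to V$, and $\psi=\phi^{-1}\epsilon$ is a similar
series of maps $V\to Q$. Put $\phi'=\epsilon\sum_{n\ge-m}\phi_nx^n$. Then
$$
\psi\phi'=1-\psi\sum_{n<-m}\phi_nx^n.
$$
For large $m$ the last term involves only negative powers of $x$, so
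$\psi\phi'$ is invertible and $\phi'$ is an isomorphism. Replacing $\phi$ by
$x^m\phi'$ and shifting the grading of $Q$, we may assume that
$\phi(Q[x])\subset P$.

As a $B$-module, $\hat P$ is the direct sum of $\phi(Q[x])$ and
$\phi(x^{-1}Q[[x^{-1}]])$. Hence
$$
P=\phi(Q[x])\oplus M,\qquad M=P\cap\phi(x^{-1}Q[[x^{-1}]]).
$$
Thus $M$ is a direct summand of the $B$-module $V[x]$. Its elements have
bounded degree in $x$, so it is a summand of $V\oplus Vx\oplus\dots\oplus Vx^l$
for some $l$. Therefore $M$ is finitely generated and projective over $B$.

Give $M$ the $B[x]$-module structure of $P/\phi(Q[x])$, and let $M'$ be $M$
with degrees raised by $\gamma$. We have two projective resolutions
$$
0\to Q[x]\to P\to M\to0,\qquad 0\to M'[x]\to M[x]\to M\to0,
$$
where the map $M'[x]\to M[x]$ is the difference between the variable $x$ and
the action of $x$ on $M$. Schanuel's lemma gives
$P\oplus M'[x]\simeq Q[x]\oplus M[x]$, which proves the lemma.
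\end{proof}

We now return to the group $H$ of Section \ref{s.prelim}, with simple roots
$\alpha_1,\dots,\alpha_r$. Fix an index $i$. Let $L_i$ be the Levi subgroup
with simple roots $\alpha_j$, $j\ne i$; its derived group is again simply
connected. Let $R_i\subset R(H)$ be the subring generated by
$\Z[\Lambda_0]$ and the $x_j$ with $j\ne i$, so that $R(H)=R_i[x_i]$.

\begin{lemma}\label{l.levi}
The inclusion $R(H)\subset R_i((x_i^{-1}))$ extends to a homomorphism of
$\Gamma$-graded rings $R(L_i)\to R_i((x_i^{-1}))$.
\end{lemma}

\begin{proof}
Let $\ell=\sum a_j\alpha_j^\vee$, with $a_j\in\Z$, be a positive multiple of
the $i$-th fundamental coweight. Then $a_j\ge0$ for all $j$, and $a_i>0$.
Call $\langle\mu,\ell\rangle$ the \emph{level} of $e^\mu$. The Weyl group
$W_i$ of $L_i$ fixes $\ell$, so $R(L_i)$ is graded by level, and
$\Z[\Lambda_0]$ has level $0$. Put $y_j=\sum_{\mu\in W_i\omega_j}e^\mu$.
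This element has level $a_j$, and $y_i=e^{\omega_i}$. By \eqref{e.ring}
applied to $L_i$,
$$
R(L_i)=\Z[\Lambda_0][y_1,\dots,y_r][y_i^{-1}].
$$

We claim that $x_j=y_j+(\mbox{terms of lower level})$. As $\omega_j$ and
$\ell$ are dominant, each $\mu\in W\omega_j$ has level at most $a_j$.
Suppose that equality holds. After applying an element of $W_i$, we may
assume that $\langle\mu,\alpha_l^\vee\rangle\ge0$ for $l\ne i$. The same
inequality holds for $l=i$, since otherwise reflection in $\alpha_i$ would
raise the level. So $\mu$ is dominant, and $\mu=\omega_j$. This proves the
claim.

Give $R'=R(H)[x_i^{-1}]$ the grading by level in which $x_j$ has level $a_j$
and $\Z[\Lambda_0]$ has level $0$. Complete $R'$ and $R(L_i)$, separately in
each $\Gamma$-degree, by allowing infinite sums of elements whose levels
tend to $-\infty$. By the claim, $x_i$ is a unit in $\widehat{R(L_i)}$. The
resulting map $R'\to\widehat{R(L_i)}$ respects the filtrations by level, and
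on associated graded rings it is the isomorphism $x_j\mapsto y_j$. Hence it
induces an isomorphism $\widehat{R'}\to\widehat{R(L_i)}$ of graded
$R(H)$-algebras.

Finally, a monomial $\prod x_j^{n_j}$ of $R'$ has level at least $a_in_i$,
because $a_jn_j\ge0$ for $j\ne i$. So if the levels of a sequence of
monomials tend to $-\infty$, the exponents of $x_i$ do too. Thus
$\widehat{R'}$ is a subring of $R_i((x_i^{-1}))$, and the desired map is
$R(L_i)\subset\widehat{R(L_i)}\simeq\widehat{R'}\subset R_i((x_i^{-1}))$.
\end{proof}

\begin{remark}
For $H=\SL(2)$ we have $x=t+t^{-1}$, and the homomorphism is given by the
Catalan series $t^{-1}=x^{-1}+x^{-3}+2x^{-5}+5x^{-7}+\cdots$. For $\SL(n)$,
the lemma expresses the Hensel factorization of a characteristic polynomial
which has one very large coefficient.
\end{remark}

\section{Proof of Theorem \ref{t.motive}}
We keep the notation of Section \ref{s.prelim}. We first prove that for all
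$H$, $D$ and $X$,
\begin{equation}\label{e.claim}
[P_H(X)]\in\mbox{im}\bigl(K_0^{gr}(A)\to K_0^{gr}(A\otimes R(H))\bigr).
\end{equation}
The proof is by induction on the semisimple rank $r$ of $H$.

Let $S$ be the maximal central torus of $H$. By Proposition \ref{p.fixed} we
may replace $X$ by $X^S$, which does not change $F$ or $A$. Now $DS$ acts
trivially, and \eqref{e.claim} for the grading by characters of $DS$ implies
it for the coarser grading by characters of $D$. So we may assume that
$S\subset D$. Then $\Lambda_0\to\Gamma$ is injective. Write $P=P_H(X)$.

Fix $i$ with $1\le i\le r$. By \eqref{e.module} and the induction hypothesis
for $L_i$, there are finitely generated graded projective $A$-modules $Q$
and $Q'$ such that
$$
\bigl(P\oplus(Q'\otimes R(H))\bigr)\otimes_{R(H)}R(L_i)\simeq Q\otimes R(L_i).
$$
(Two projective modules with the same class become isomorphic after adding a
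free module, which we have absorbed into $Q$ and $Q'$.) Put
$B=A\otimes R_i$, so that $A\otimes R(H)=B[x_i]$. By Lemma \ref{l.levi}, the
inclusion $B[x_i]\subset B((x_i^{-1}))$ factors through $A\otimes R(L_i)$.
Therefore Lemma \ref{l.horrocks} applies to $P\oplus(Q'\otimes R(H))$, and
shows that $[P]$ comes from $K_0^{gr}(B)$.

Let $\pi_i$ be the graded ring endomorphism of $A\otimes R(H)$ which is the
identity on $A\otimes R_i$ and takes $x_i$ to $0$. We have just seen that
$\pi_{i*}[P]=[P]$ for every $i$. Hence
$$
[P]=\pi_{1*}\cdots\pi_{r*}[P],
$$
so $[P]$ is the image of the class of the $A\otimes\Z[\Lambda_0]$-module
$\bar P=P/(x_1,\dots,x_r)P$. This is also true, trivially, when $r=0$.
Choose representatives for the cosets of $\Lambda_0$ in $\Gamma$, and let
$Q''$ be the sum of the corresponding homogeneous parts of $\bar P$. The
elements $e^\mu$, for $\mu\in\Lambda_0$, are units of distinct degrees, so
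$\bar P=Q''\otimes\Z[\Lambda_0]$. The $A$-module $Q''$ is isomorphic to
$\bar P\otimes_{\Z[\Lambda_0]}\Z$, so it is finitely generated and
projective. This proves \eqref{e.claim}.

Now take $H=\tG$ and $D=C$, and let $P=P_{\tG}(X)$. Since $C$ lies in the
derived group, the characters of $\tG$ have degree $0$, so $R\to R/J=\Z$ is
a homomorphism of graded rings. It induces a left inverse of the map in
\eqref{e.claim}. Hence $[P]=[(P/JP)\otimes R]$, and the modules $P$ and
$(P/JP)\otimes R$ become isomorphic after adding a graded free module.
Enlarging that module, we may assume that it has the same number $n$ of
generators in each degree. Let $M_\chi$ be the ordinary motive corresponding
to the projective $A$-module $(P/JP)_\chi$. Translating back to motives, we
obtain the isomorphism in the theorem. By \eqref{e.module},
$$
K_i(\tG,X)/JK_i(\tG,X)=(P/JP)\otimes_AK_i(F)=\bigoplus_\chi K_i(M_\chi).
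$$

Finally, suppose that $X$ is $K$-split. Proposition \ref{p.fixed}, applied to
$T$, shows that $F\simeq X$ as ordinary motives. So $A$ is a matrix ring
over $\Z$, and by Morita equivalence $X$ corresponds to a finitely generated
graded projective $R$-module. We must show that this module has a
homogeneous basis. As above, we may refine the grading to one by the
character group $\Gamma^+$ of $CS$, which contains $\Lambda_0$. The functor
$-\otimes_{\Z[\Lambda_0]}\Z$ is an equivalence from $\Gamma^+$-graded
$R$-modules to $\Gamma^+/\Lambda_0$-graded modules over $\Z[x_1,\dots,x_r]$.
We now apply the equivariant Quillen-Suslin theorem: if a diagonalizable
group scheme acts linearly on an affine space over a principal ideal domain,
then every equivariant vector bundle is pulled back from an equivariant
bundle on the base (\cite{KR:17}; over $\C$ this is due to \cite{MMP:96}).
This gives the homogeneous basis, and completes the proof. \qed

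\section{Proofs of Theorem \ref{t.coker} and Corollary \ref{c.split}}
In this section $H=\tG$ and $D=C$, so $\Gamma$ is finite. We will use the
relations $d_{-\chi}=d_\chi$ and $d_{\chi+\psi}\mid d_\chi d_\psi$, which
come from duals and tensor products.

\begin{proof}[Proof of Theorem \ref{t.coker}]
Let $V=K_i(\tG,X)$. By Corollary \ref{c.summand} and \eqref{e.trivial}, $V$
is a graded direct summand of $U\otimes R$ for some graded abelian group
$U$. For the same reason, the forgetful map $V/IV\to K_i(X)$ is an
isomorphism: it commutes with correspondences, and it is an isomorphism for
trivial actions. So the cokernel we want is
$$
\Phi=V/(IV+V_0).
$$
Since $R_{-\chi}$ contains an element of rank $d_\chi$, we have
$d_\chi V_\chi\subset IV+V_0$. Thus $\Phi$ is killed by the least common
multiple $d$ of the $d_\chi$, and so is the group in the statement. It
suffices to compare the two groups modulo $q$, where $p$ is a prime dividing
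$d$ and $q$ is the largest power of $p$ dividing $d$.

The $\chi$ with $p\nmid d_\chi$ form a subgroup $\Gamma'$. Let
$\Delta=\Gamma/\Gamma'$. The $p$-part of $d_\chi$ depends only on the class
$\delta\in\Delta$ of $\chi$; call it $d_\delta$. For the rest of the proof we
grade everything by $\Delta$. This enlarges $V_0$, but it does not change
$\Phi/q\Phi$, because $V_\chi\subset qV+IV+V_0$ for $\chi\in\Gamma'$.

Let ${\mathcal H}=\bigoplus_\delta d_\delta\Z\,[\delta]$, a graded subring of
the group ring $\Z[\Delta]$, and let $\bar R={\mathcal H}/q{\mathcal H}$.
Each $\bar R_\delta$ is free of rank one over $\Z/q$. Sending a homogeneous
element $f$ to $\rk(f)[\deg f]$ defines a surjection $R\to\bar R$ of graded
rings. Its composition with the augmentation $\bar R\to\Z/q$ is the rank
modulo $q$. Hence, if $\bar V=V\otimes_R\bar R$, then
\begin{equation}\label{e.coker}
\Phi/q\Phi=\mbox{coker}\bigl(\bar V_0\to\bar V\otimes_{\bar R}\Z/q\bigr).
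\end{equation}
As $p$ divides $d_\delta$ for $\delta\ne0$, the subgroup
${\mathfrak n}=p\bar R_0+\sum_{\delta\ne0}\bar R_\delta$ is a nilpotent
ideal, with quotient ${\mathbb F}_p$.

Put $\bar U=U/qU$. Then $\bar V$ is the image of an idempotent $\epsilon$ in
the ring
$$
{\mathcal B}=\bigoplus_{\delta,\delta'}\Hom(\bar U_\delta,\bar U_{\delta'})
\otimes\bar R_{\delta-\delta'}
$$
of degree $0$ endomorphisms of $\bar U\otimes\bar R$. This ring contains
${\mathcal B}_0=\prod_\delta\End(\bar U_\delta)$. The elements of
${\mathcal B}$ with coefficients in ${\mathfrak n}$ form a nilpotent ideal,
with quotient ${\mathcal B}_0/p{\mathcal B}_0$. Lift the image of $\epsilon$
in this quotient to an idempotent of ${\mathcal B}_0$. Idempotents which are
congruent modulo a nilpotent ideal are conjugate, so
$\bar V\simeq U'\otimes\bar R$ for a graded $\Z/q$-module $U'$. By
\eqref{e.coker},
$$
\Phi/q\Phi\simeq\bigoplus_\delta U'_\delta/d_\delta U'_\delta.
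$$
It remains to show that $U'_\delta\simeq U''_\delta$, where
$U''=V/(JV+qV)$. For by Theorem \ref{t.motive}, $U''_\delta$ is the sum of
the groups $K_i(M_\chi)/q$ over the $\chi$ in the coset $\delta$.

Every $\Z/q$-module $Y$, finitely generated or not, is a direct sum of
cyclic groups. The number of summands of order $p^{m+1}$ is the dimension of
the ${\mathbb F}_p$-vector space $u_m(Y)=(p^mY)[p]/(p^{m+1}Y)[p]$, where
$[p]$ denotes the kernel of $p$. The functor $u_m$ is additive, so
$u_m(V/qV)$ is a graded summand of $u_m(\bar U)\otimes R$. In particular it
is projective over $R/pR$. Moreover, if $R'$ is a graded $R$-algebra which
is free over $\Z/q$, then
$$
u_m(V/qV)\otimes_RR'\to u_m(V\otimes_RR')
$$
is an isomorphism, since this is so with $U\otimes R$ in place of $V$. Take
$R'=\bar R$ and $R'=R/(J+qR)$. We find that $u_m(U')$ and $u_m(U'')$ are the
fibers of $u_m(V/qV)$ at the maximal ideals $I+pR$ and $J+pR$, respectively.

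Both ideals contain $p$ and those $x_j$ whose degree in $\Delta$ is nonzero.
The quotient $R''$ of $R$ by these elements is an integral domain
concentrated in degree $0$. So each homogeneous part of
$u_m(V/qV)\otimes_RR''$ is a projective $R''$-module. Projective modules
over local rings are free \cite{Kap:58}, so every fiber of such a module has
dimension equal to its generic rank. Therefore $u_m(U'_\delta)$ and
$u_m(U''_\delta)$ have the same dimension for all $m$ and $\delta$, and
$U'_\delta\simeq U''_\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.split}]
By Theorem \ref{t.motive},
\begin{equation}\label{e.split}
X\simeq\bigoplus_\chi(\Spec k)\sh{\chi}^{\oplus m_\chi}
\end{equation}
in $\M(\tG,C)$. Thus $K_0(\tG,X)$ has an $R$-basis $\xi_{\chi,j}$, with
$\xi_{\chi,j}$ of degree $\chi$, which maps to a $\Z$-basis of $K_0(X)$. The
degree $0$ part is $\bigoplus R_{-\chi}\,\xi_{\chi,j}$, and (1) follows.

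For (2), extend scalars to the field over which $E$ is defined, and apply
the functor $Z\mapsto K_*(\tG,Z\times E)_0$ to \eqref{e.split}. By descent,
the left side gives $K_*({}_EX)$. The summand $(\Spec k)\sh{\chi}$ gives the
$K$-theory of equivariant sheaves of degree $-\chi$ on $E$. Tensoring with
$V_\chi$ and descending identifies these sheaves with finitely generated
$A_\chi$-modules, which proves (2).

For (3), let $b$ represent a Coxeter element $w$ in the derived group of
$\tG$, and let $T'$ be the intersection of $T$ with the derived group. The
map $t\mapsto t\,w(t)^{-1}$ is an isogeny of $T'$. So $b$ has finite order,
and each $z\in C$ has the form $aba^{-1}b^{-1}$ with $a\in T'$ of finite
order.

Now let $a,b$ be any elements of finite order with commutator $z$. After
conjugating, we may assume that $a\in T$. For a $T$-equivariant vector
bundle $\E$ on $X$ or on $X^a$, let $\E_\zeta$ be the $\zeta$-eigenbundle of
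$a$ on $X^a$, and define
$$
\tau(\E)=\sum_\zeta\zeta\,[\E_\zeta]\in K_0(X^a)\otimes\C.
$$
We claim that the classes $\tau(\xi_{\chi,j})$ form a basis. The eigenbundles
are $T$-equivariant, and $K_0(T,X^a)\to K_0(X^a)$ is surjective by
Proposition \ref{p.fixed}. So $\tau(K_0(T,X^a))$ spans $K_0(X^a)\otimes\C$.
Let $\iota:X^a\to X$ be the inclusion, with normal bundle ${\mathcal N}$. The
self-intersection formula gives
$\tau(\iota_*\eta)=\tau(\lambda_{-1}{\mathcal N}^*)\,\tau(\eta)$. The first
factor has nonzero rank on each component of $X^a$, so it is a unit. Hence
$\tau(K_0(T,X))$ also spans, and by \eqref{e.basechange} so do the
$\tau(\xi_{\chi,j})$. On the other hand, $(X^a)^T=X^T$, so $X^a\simeq X$ as
ordinary motives by Proposition \ref{p.fixed}. Thus $K_0(X^a)\otimes\C$ has
dimension $\sum m_\chi$, and the claim follows.

We have also shown that $X^a$ is $K$-split. By Riemann-Roch, $K$-theoretic
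correspondences act on cohomology compatibly with the Chern character, so
the Chern character identifies $K_0(X^a)\otimes\C$ with $H^*(X^a,\C)$. As
$z$ acts trivially on $X$, the element $b$ preserves $X^a$. If $\E$ is
$\tG$-equivariant of degree $\chi$, the relation $ab=zba$ shows that
$b^*\E_{\chi(z)\zeta}\simeq\E_\zeta$. Hence $b^*\tau(\E)=\chi(z)\tau(\E)$.
The Lefschetz fixed point formula for the finite order automorphism $b$ of
$X^a$ now gives
$$
e(X^a\cap X^b)=\sum_\chi m_\chi\,\chi(z).
$$
The formula for $m_\chi$ follows by Fourier inversion and complex
conjugation. Finally, the determinant of a representation of $\tG$ is
trivial on $C$, so $d_\chi\chi=0$, and $d_\chi>1$ whenever $\chi\ne0$. By
(1), the forgetful map is surjective exactly when $m_\chi=0$ for all
$\chi\ne0$. Since $\sum m_\chi=e(X)$, this is the stated criterion.
\end{proof}

\begin{example}
Let $G=\PGL(2)$ over $\C$, as in the introduction. Then $\Gamma=\Z/2$, with
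$d_0=1$ and $d_1=2$. Two elements of $\SL(2)$ with commutator $-1$ generate
a Klein four-group $V_4$ in $G$. So for $K$-split $X$, the cokernel of
$K_0(G,X)\to K_0(X)$ is $(\Z/2)^{m_1}$, where
$$
m_1=\tfrac12\bigl(e(X)-e(X^{V_4})\bigr).
$$
The group $V_4$ has no fixed points on $\Pro^1$, so there $m_1=1$, as we saw.

For an example which is not homogeneous, let $X$ be the Mukai-Umemura
threefold \cite{MU:83}, the closure of the orbit of the icosahedral form in
the projective space of binary forms of degree $12$. It is smooth, and it
consists of the open orbit $G/{\mathfrak A}_5$ and the orbits of $s^{11}t$
and $s^{12}$. The torus has four fixed points, so $X$ is $K$-split and
$e(X)=4$. The stabilizers on the two smaller orbits lie in Borel subgroups,
so they do not contain $V_4$. The Klein four-groups in ${\mathfrak A}_5$ are
all conjugate, and their normalizers in $G$ and in ${\mathfrak A}_5$ have
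orders $24$ and $12$. So $V_4$ has two fixed points, and $m_0=3$, $m_1=1$.
Thus the equivariant classes have index $2$ in $K_0(X)$. If $E$ is the
torsor defined by a quaternion algebra $A_1$ over an extension field $k'$,
then $K_*({}_EX)\simeq K_*(k')^3\oplus K_*(A_1)$.
\end{example}

\end{document}
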